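\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz}

\def\Cc{{\mathcal C}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Prime ideals of adjacent $2$-minors: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Herzog--Hibi classification of the prime ideals generated by adjacent $2$-minors is given a short, self-contained proof. First, an extremal choice provides a minor having two opposite vertices which occur in no other minor. Second, adjoining such a minor is shown to preserve primality. No lattice ideals, monomial orders or Gr\"obner bases are used.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field and $S$ the polynomial ring over $K$ whose variables are the entries of an $m\times n$-matrix $X=(x_{ij})$. The minors $x_{ij}x_{i+1,j+1}-x_{i,j+1}x_{i+1,j}$ are known as the adjacent $2$-minors of $X$. Ideals generated by such minors govern random walks on contingency tables, as explained by Diaconis, Eisenbud and Sturmfels \cite{DES}. Their minimal prime ideals were determined by Ho\c{s}ten and Sullivant \cite{HS} when all adjacent $2$-minors are taken, and recently described by Hibi, Navarra, Qureshi and Saeedi Madani \cite{HNQS} in general.

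The first main theorem of Herzog and Hibi \cite[Theorem 1.1]{HH} says that a set of adjacent $2$-minors generates a prime ideal exactly when it is a chessboard configuration without $4$-cycles. This theorem is our subject; the other results of \cite{HH} are not reproved here.

The substantial half of the theorem is the sufficiency of the condition. In \cite{HH} the ideal is first recognized as a lattice basis ideal of a saturated lattice. Results of Eisenbud and Sturmfels \cite{ES} and of Fischer and Shapiro \cite{FS} then reduce the problem to showing that no variable is a zero divisor. For each variable separately, pairwise coprime terms avoiding that variable are selected from the minors, by an induction which needs two so-called free minors at every step. Finally, a lexicographic order is built which makes the selected terms initial, and one argues with the resulting Gr\"obner basis. We know of no other proof in the literature. Ohsugi and Hibi \cite{OH} quote the theorem when they decide which of these ideals are toric ideals of graphs.

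We show that a single free minor carries the induction for primality itself. Indeed, adding a free minor replaces a domain $R[y,z]$ by $R[y,z]/(yz-r)$ with $0\neq r\in R$, and the latter is a subring of $R[t,t^{-1}]$. Thus the lattices, the zero divisor criterion, the selection of terms and the Gr\"obner bases all drop out.

The notion of a free minor, the idea of deleting one, and the two binomials which witness non-primality are taken from \cite{HH}. Free minors are also deleted in \cite{OH}. The fact about $R[y,z]/(yz-r)$ is standard: this ring is the extended Rees algebra of a principal ideal, and in affine geometry it is called a suspension, see Arzhantsev, Kuyumzhiyan and Zaidenberg \cite[Lemma 3.1]{AKZ}. Building a binomial prime ideal one equation at a time is likewise familiar from the gluing of semigroups, see Fischer, Morris and Shapiro \cite{FMS}. Our contribution is to apply this fact to free minors, and to find such a minor by an extremal choice.

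Section 1 contains the whole proof (Theorem~\ref{prime}), which depends on none of the cited results. In Section 2 we note that the same induction yields the dimension and the normality of the residue class ring.

\section{Prime configurations of adjacent $2$-minors}

For $p=(i,j)$ with $1\leq i<m$ and $1\leq j<n$ we put
\[
\delta_p=x_{ij}x_{i+1,j+1}-x_{i,j+1}x_{i+1,j}.
\]
The four variables occurring here are the {\em vertices} of $\delta_p$. The first monomial is its {\em diagonal} and the second its {\em anti-diagonal}. A {\em configuration} is a set $\Cc$ of such minors, and $I(\Cc)\subset S$ is the ideal it generates. Distinct adjacent $2$-minors have no monomial in common, so $I(\Cc)$ determines $\Cc$. Being generated by quadrics, $I(\Cc)$ contains no variable.

We say that $\Cc$ is a {\em chessboard configuration} if no two of its members share more than one vertex. In this case $G_\Cc$ denotes the graph on the set $\Cc$ in which two minors are joined when they share a vertex. Put $u=(1,1)$ and $v=(1,-1)$. The neighbors of $\delta_p$ in $G_\Cc$ are those of the following minors which belong to $\Cc$:
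\begin{enumerate}
\item[(i)] $\delta_{p+u}$ and $\delta_{p-u}$, which meet $\delta_p$ in a vertex of its diagonal;
\item[(ii)] $\delta_{p+v}$ and $\delta_{p-v}$, which meet $\delta_p$ in a vertex of its anti-diagonal.
\end{enumerate}

\begin{Theorem}[Herzog--Hibi]
\label{prime}
For any configuration $\Cc$ of adjacent $2$-minors the following are equivalent:
\begin{enumerate}
\item[{\em (a)}] The ideal $I(\Cc)$ is prime.
\item[{\em (b)}] $\Cc$ is a chessboard configuration whose graph $G_\Cc$ contains no $4$-cycle.
\end{enumerate}
\end{Theorem}

Two lemmata prepare the proof. As in \cite{HH}, a minor $\delta\in\Cc$ is called {\em free} if both vertices of its diagonal, or both vertices of its anti-diagonal, occur in no other minor of $\Cc$. The first lemma is a weak form of \cite[Lemma 1.6]{HH}.

\begin{Lemma}
\label{free}
Every non-empty configuration $\Cc$ satisfying {\em (b)} has a free minor.
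\end{Lemma}

\begin{proof}
Suppose that no minor is free. By (i) and (ii), whenever $\Cc$ contains $\delta_p$, it contains one of $\delta_{p\pm u}$ and one of $\delta_{p\pm v}$. Choose $\delta_p\in\Cc$ such that the sum of the coordinates of $p$ is minimal, and choose $q=p\pm v$ with $\delta_q\in\Cc$. Since $q$ has the same coordinate sum as $p$, neither $\delta_{p-u}$ nor $\delta_{q-u}$ lies in $\Cc$. Hence $\delta_{p+u}$ and $\delta_{q+u}$ do, and $\delta_p,\delta_q,\delta_{q+u},\delta_{p+u}$ is a $4$-cycle, a contradiction.
\end{proof}

\begin{Lemma}
\label{domain}
If $R$ is a domain and $0\neq r\in R$, then $B=R[y,z]/(yz-r)$ is a domain.
\end{Lemma}

\begin{proof}
Since $yz=r$ in $B$, the elements $1,y,y^2,\ldots,z,z^2,\ldots$ span $B$ as an $R$-module. The $R$-algebra homomorphism
\[
B\longrightarrow R[t,t^{-1}],\qquad y\mapsto t,\quad z\mapsto rt^{-1},
\]
sends them to $1,t,t^2,\ldots,rt^{-1},r^2t^{-2},\ldots$. These are linearly independent over $R$, because $R$ is a domain and $r\neq0$. So $B$ embeds into the domain $R[t,t^{-1}]$.
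\end{proof}

\begin{proof}[Proof of Theorem~\ref{prime}]
(b)$\Rightarrow$(a): We use induction on $|\Cc|$, the case $\Cc=\emptyset$ being clear. By Lemma~\ref{free} there is a minor $\delta=\pm(ad-bc)$ in $\Cc$ such that $a$ and $d$ do not occur in $\Cc'=\Cc\setminus\{\delta\}$. Let $R$ be the polynomial ring in all variables other than $a$ and $d$, modulo the minors of $\Cc'$. Then
\begin{equation}
\label{step}
S/I(\Cc')=R[a,d]\qquad\text{and}\qquad S/I(\Cc)=R[a,d]/(ad-bc).
\end{equation}
Since $\Cc'$ again satisfies (b), the polynomial ring $R[a,d]$ is a domain by induction, and hence so is $R$. The variables $b$ and $c$ are nonzero in $R$, so $bc\neq 0$. By Lemma~\ref{domain}, $S/I(\Cc)$ is a domain.

(a)$\Rightarrow$(b): In the domain $S/I(\Cc)$ the variables are nonzero and may be cancelled. Suppose that two minors of $\Cc$ share more than one vertex. Up to transposition their vertices are placed as on the left of Figure~\ref{obstructions}. Multiplying the relations $ae=bd$ and $bf=ce$ and cancelling $be$, we get
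\[
af-cd\in I(\Cc).
\]
Now set $a=f=1$ and all other variables equal to $0$. No adjacent $2$-minor involves both $a$ and $f$, so all of them vanish, whereas $af-cd$ does not. This contradiction shows that $\Cc$ is a chessboard configuration.

\begin{figure}[hbt]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\foreach \x/\y in {0/1,1/1,6/2,5/1,7/1,6/0}
  \draw[fill=black!10] (\x,\y) rectangle +(1,1);
\node[above] at (0,2) {$a$};
\node[above] at (1,2) {$b$};
\node[above] at (2,2) {$c$};
\node[below] at (0,1) {$d$};
\node[below] at (1,1) {$e$};
\node[below] at (2,1) {$f$};
\node[above] at (6,3) {$a_1$};
\node[above] at (7,3) {$b_1$};
\node[right] at (8,2) {$a_2$};
\node[right] at (8,1) {$b_2$};
\node[below] at (7,0) {$a_3$};
\node[below] at (6,0) {$b_3$};
\node[left] at (5,1) {$a_4$};
\node[left] at (5,2) {$b_4$};
\node[above right] at (7,2) {$c_1$};
\node[below right] at (7,1) {$c_2$};
\node[below left] at (6,1) {$c_3$};
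\node[above left] at (6,2) {$c_4$};
\end{tikzpicture}
\end{center}
\caption{}\label{obstructions}
\end{figure}

Suppose next that $G_\Cc$ has a $4$-cycle. Its four steps lie in $\{\pm u,\pm v\}$, add up to zero, and no step is followed by its negative. Thus the cycle has the form $\delta_p,\delta_{p+u},\delta_{p+u+v},\delta_{p+v}$, as on the right of Figure~\ref{obstructions}. Its minors give the relations $a_kc_k=b_kc_{k-1}$ for $k=1,\ldots,4$, where $c_0=c_4$. Multiplying them and cancelling $c_1c_2c_3c_4$, we get
\[
a_1a_2a_3a_4-b_1b_2b_3b_4\in I(\Cc).
\]
No adjacent $2$-minor involves two of the $a_k$. Setting the $a_k$ equal to $1$ and all other variables equal to $0$ therefore gives the same contradiction as before.
\end{proof}

\begin{Example}
{\em
For the configuration in Figure~\ref{ring}, the graph $G_\Cc$ is a cycle of length $8$, so that it has no leaf. Nevertheless $\delta_{(2,2)}$ is free, since the marked vertices $x_{22}$ and $x_{33}$ belong to no other minor. With $R$ defined by the remaining seven minors, the induction step reads $S/I(\Cc)\cong R[t,\,x_{23}x_{32}t^{-1}]$.
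}
\end{Example}

\begin{figure}[hbt]
\begin{center}
\begin{tikzpicture}[scale=0.6]
\foreach \row/\col in {1/3,2/4,3/5,4/4,5/3,4/2,3/1,2/2}
  \draw[fill=black!10] (\col,-\row) rectangle +(1,-1);
\fill (2,-2) circle (4pt);
\fill (3,-3) circle (4pt);
\end{tikzpicture}
\end{center}
\caption{}\label{ring}
\end{figure}

\section{Residue class rings of prime configurations}

The Gr\"obner basis found in \cite{HH} has squarefree and pairwise coprime initial terms, and so it gives information beyond primality. Such a basis exists in fact for every chessboard configuration, see Dinu and Navarra \cite{DN}. For prime configurations its two usual consequences can be read off from \eqref{step} as well.

\begin{Corollary}
\label{normal}
If $I(\Cc)$ is prime, then $S/I(\Cc)$ is normal of dimension $mn-|\Cc|$. In particular, $I(\Cc)$ is a complete intersection.
\end{Corollary}

\begin{proof}
The proof of Lemma~\ref{domain} identifies $B$ with
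\[
\bigoplus_{k\geq 0}Rt^k\oplus\bigoplus_{k>0}Rr^kt^{-k}=R[t,t^{-1}]\cap R[rt^{-1},r^{-1}t].
\]
The equality is seen by comparing the coefficients of each power of $t$ in the quotient field of $R$. Both rings on the right are Laurent polynomial rings over $R$, so $B$ is normal whenever $R$ is. Moreover, $B$ has transcendence degree $1$ over $R$.

Now use induction on $|\Cc|$, with the notation of \eqref{step}. If $R[a,d]$ is normal of dimension $mn-|\Cc|+1$, then $R$ is normal of dimension $mn-|\Cc|-1$. Hence $S/I(\Cc)$ is normal of dimension $mn-|\Cc|$.
\end{proof}

\end{document}
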